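# Curvature integrals on moduli spaces of σ-model lumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^2$ metric on a space of holomorphic maps from a compact Riemann surface to a projective Kähler manifold is usually incomplete, and its curvature can blow up where lumps collapse. We prove that all its Chern–Weil integrals nevertheless converge absolutely, and that they are intersection numbers on a space of stable maps. The proof treats the neck of a collapsing lump as a flat cylinder, on which only the motion of the endpoints has unbounded inertia. For the target $\mathbb{CP}^k$, we establish Baptista's conjectured formula for the total scalar curvature in every genus. We also compute the Gauß–Bonnet integrals of the spaces of $\mathbb{CP}^1$ lumps on a sphere and on a cylinder, and show that the curvature integral behind the Aspinwall–Morrison formula converges to the predicted value.

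## 1 Introduction

Much of the low-energy physics of topological solitons is encoded in a Kähler metric on their moduli space. Its geodesics model slow motion [1], its volume determines the partition function of a classical soliton gas, and integrals of its curvature enter the quantum theory. On a compact moduli space such integrals are characteristic numbers, which can be found without knowing the metric. On a noncompact one they need not converge, and if they do they need not be topological.

This difficulty is already present in the $\sigma$-model on a compact Riemann surface $\Sigma$ with Kähler target $X$. Its solitons, called lumps, are the holomorphic maps $\Sigma\to X$, and the relevant metric is the $L^2$ metric [2]. Lumps can shrink to zero size. For $X=\mathbb{CP}^1$, Sadun and Speight showed that this makes the metric incomplete [3], and the scalar curvature is unbounded even for one lump on a round sphere [4].

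By taking a formal strong-coupling limit of vortex metrics, Baptista [5] conjectured formulae for the volume and the total scalar curvature of the space of degree $d$ maps $\Sigma\to\mathbb{CP}^k$, where $\Sigma$ has genus $g\le d/2$. The volume was checked by Speight for $g=0$, $d=1$ [6], and a general proof was put forward by Liu [7]. To our knowledge, the scalar curvature formula has been verified only for $d=1$ and $k\ge2$ on the round sphere, by an explicit computation of Alqahtani [8]. A related question arises in the topological $\sigma$-model. Aspinwall and Morrison [9] counted multiple covers of a rational curve by a Chern number on a compactification, and remarked that it should correspond to the curvature integral produced by the four-fermion term. The algebraic count was later made rigorous by Manin and Voisin [10, 11], but we know of no evaluation of the curvature integral itself.

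The model for results of this kind is Mumford's theorem on good singular metrics [12]. For $L^2$ metrics on direct images of Nakano semipositive bundles over a one-dimensional base, Yoshikawa [13] proved that the curvature has Poincaré growth, while leaving open whether the metric is good. Chern–Weil formulae for singular metrics with curvature of one sign were developed in [14, 15]. Here the base has arbitrary dimension, and we make no assumption on the sign of the curvature.

In this paper we show that, for any $\Sigma$ and any projective $X$, every Chern–Weil integral of the $L^2$ metric is an absolutely convergent intersection number. The argument has a parallel in Romão's study of lumps on an infinite cylinder [16]. He observed that the $L^2$ metric there is finite once the endpoints of the lumps are held fixed, and he controlled collapse by logarithmic estimates. A similar picture holds on the long cylinder that joins a collapsing lump to the rest of the surface. The endpoint modes make the metric diverge only like the length of this cylinder, which is too slow to leave a boundary term.

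The paper is arranged as follows. Section 2 rewrites the metric in a conformally invariant form. Section 3 contains the cylinder estimate, and compares the metric with a semipositively curved one. Boundary terms are excluded in Section 4, and the general theorem follows in Section 5. We prove Baptista's conjecture in Section 6, compute examples of genus zero in Section 7, and close with a discussion. Two analytic lemmas are proved in the appendices.

## 2 The $\sigma$-model and its $L^2$ metric

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, with a smooth conformal metric of area form $\omega_\Sigma$ and total area $A$. Let $X$ be a smooth projective variety with an arbitrary Kähler form $\omega_X$. By a *moduli space of lumps* we mean a smooth irreducible locally closed subvariety $\mathcal M$ of the scheme $\mathrm{Hol}(\Sigma,X)$, for instance the smooth locus of a reduced irreducible component. We write $m=\dim_{\mathbb C}\mathcal M$.

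A tangent vector at $f\in\mathcal M$ is a section $\dot f\in H^0(\Sigma,f^*TX)$. The $L^2$ metric and its Kähler form are
$$
\gamma(\dot f,\dot f)=\int_\Sigma|\dot f|^2\,\omega_\Sigma,\qquad \omega=\int_\Sigma\omega_\Sigma\wedge\mathrm{ev}^*\omega_X, \tag{1}
$$
where $\mathrm{ev}:\Sigma\times\mathcal M\to X$ is the evaluation map. The form $\omega$ is closed, being the fibre integral of a closed form.

On any Riemann surface, a $(1,0)$-form $u=v\,dz$ with values in a hermitian bundle has the conformally invariant norm
$$
\|u\|^2=\int|v|^2\,\tfrac i2\,dz\wedge d\bar z. \tag{2}
$$
The metric (1) is of this type. Indeed, put
$$
N=\Sigma\times X,\qquad E=T\Sigma\boxtimes TX,\qquad F=(\mathrm{id},f):\Sigma\to N. \tag{3}
$$
Then $K_\Sigma\otimes F^*E=f^*TX$, and (2) reduces to (1) for the product metric on $E$. The metrics of $\Sigma$ and $X$ are now carried by a fixed bundle on $N$, so we may allow the domain to degenerate.

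Throughout, $\Phi$ is a polynomial with rational coefficients in $c_1,c_2,\dots$, homogeneous of degree $j$, where $c_i$ has degree $i$. For a hermitian holomorphic bundle $(V,h)$, we write $\Phi(V,h)$ for the corresponding $(j,j)$-form and $\Phi(V)$ for the cohomology class. The riemannian scalar curvature of $\gamma$ satisfies
$$
\mathrm{Scal}\;\frac{\omega^m}{m!}=\frac{4\pi}{(m-1)!}\,c_1(T\mathcal M,\gamma)\wedge\omega^{m-1}. \tag{4}
$$
We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and use $C$ for positive constants that may change from line to line.

## 3 Necks as cylinders

By a *family* we shall mean the following data:

- a smooth connected projective variety $S$;
- a flat projective morphism $\pi:\mathcal C\to S$ whose fibres $C_s$ are connected nodal curves;
- an effective divisor $D\subset S$ outside which the fibres are smooth;
- a morphism $F:\mathcal C\to N$ to a smooth projective variety, which carries a hermitian holomorphic bundle $E$.

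We are free to enlarge $D$. We denote the relative dualising line bundle by $K_\pi$, and put $\Lambda=-\log\|\sigma_D\|^2$. Here $\sigma_D$ is the canonical section of $\mathcal O(D)$, and the smooth norm is scaled so that $\Lambda\ge2$.

**Lemma 3.1.** *Let $G$ be a vector bundle on $\mathcal C$ with a continuous hermitian metric, such that $H^1(C_s,K_\pi\otimes G)=0$ for all $s$. Let $h$ be the metric (2) on the vector bundle $\pi_*(K_\pi\otimes G)$ over $S-D$, and let $h_0$ be a smooth metric on this bundle over $S$. Then*
$$
C^{-1}h_0\le h\le C\Lambda\,h_0\quad\text{on }S-D. \tag{5}
$$

*Proof.* By cohomology and base change, the direct image is a vector bundle with fibres $H^0(C_s,K_\pi\otimes G)$. Since $S$ is compact, it suffices to work near a point $s_0$.

Near each node of $C_{s_0}$, the family has the form
$$
xy=t(s),\qquad |x|,|y|<1,
$$
with $t$ holomorphic, and $dx/x$ generates $K_\pi$. We may assume that these charts extend to slightly larger discs. For $t(s)\ne0$, the coordinate $z=\log x$ identifies this part of $C_s$ with the flat cylinder
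$$
\{z\in\mathbb C/2\pi i\mathbb Z:\ \log|t(s)|<\mathrm{Re}\,z<0\}.
$$
An element of $h_0$-norm one restricts to $v\,dz$, with $|v|$ bounded uniformly in $s$. The cylinder therefore contributes at most $C\log(1/|t(s)|)$ to (2). The zeros of $t$ lie in $D$, so $t$ divides a power of a local equation of $D$, and $\log(1/|t|)\le C\Lambda$.

Now choose a continuous function $\chi$ with values in $[0,1]$ that vanishes near the nodes of $C_{s_0}$ and equals $1$ outside the charts above. It is positive somewhere on each component of $C_{s_0}$. Inserting $\chi$ in (2) gives a family of hermitian forms which is continuous at $s_0$. It is positive definite there, because a nonzero section cannot vanish on an open subset of every component. This gives the lower bound, and also bounds the contribution from outside the cylinders. ∎

When $t\to0$, the neck breaks into two half-infinite cylinders. A section has finite norm on them exactly when its endpoint value $v|_{x=y=0}$ vanishes. This is the condition that makes the metric finite in [16, §3]. Estimates like (5) are classical for abelian and quadratic differentials [17].

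We call a vector bundle $V$ on $S$ *regular* if it comes with a morphism $V\to\pi_*(K_\pi\otimes F^*E)$ such that
$$
V_s\longrightarrow H^0(C_s,K_\pi\otimes F^*E)
$$
is injective for every $s\in S$. Over $S-D$, it then inherits a smooth metric $h$ from (2). Regularity is preserved under pull-back of the family. If $H^0(C_s,F^*E^*)=0$ for all $s$, then by Serre duality the whole direct image
$$
\pi_*(K_\pi\otimes F^*E)=(R^1\pi_*F^*E^*)^* \tag{6}
$$
is a regular bundle.

The curvature of $h$ need not have a sign. To deal with this we use a theorem of Mourougane and Takayama [18, Theorem 1.1], due to Berndtsson [19] for line bundles. It says that if $\pi$ is a proper holomorphic submersion with connected fibres and Kähler total space, and $G$ is Nakano semipositive, then the $L^2$ metric on $\pi_*(K_\pi\otimes G)$ is Nakano semipositive. In particular, this metric is Griffiths semipositive.

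**Lemma 3.2.** *Every regular bundle $V$ is a subbundle of a vector bundle $W$ on $S$ which has, over $S-D$, a Griffiths semipositive metric that satisfies (5) and restricts to $h$ on $V$.*

*Proof.* Embed $\mathcal C$ in a projective space. Give $\mathcal O(1)$ the Fubini–Study metric, of curvature $\omega_{FS}$, and set $G=F^*E\otimes\mathcal O(\nu)$.

If $\omega_N$ is a Kähler form on $N$, the curvature of $E$ is bounded below by $-C\omega_N\otimes\mathrm{id}$ in the sense of Nakano. Moreover $F^*\omega_N\le C\omega_{FS}$ on $\pi^{-1}(S-D)$, since $\mathcal C$ is compact and $F$ extends locally to the ambient space. Hence $G$ is Nakano semipositive there for large $\nu$. By Serre vanishing and base change, we may also assume that $H^1(C_s,K_\pi\otimes G)=0$ for all $s$.

Choose sections $\tau_1,\dots,\tau_r$ of $\mathcal O(\nu)$ with $\sum|\tau_i|^2=1$; suitably weighted monomials will do. Define
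$$
W=\pi_*(K_\pi\otimes G)^{\oplus r},\qquad V\to W,\quad u\mapsto(u\tau_1,\dots,u\tau_r). \tag{7}
$$
This map is injective on every fibre because $V$ is regular, and it is isometric over $S-D$. The $L^2$ metric of $W$ is semipositive by the theorem just quoted, and satisfies (5) by Lemma 3.1. ∎

**Lemma 3.3.** *Suppose that $V$ is an algebraic vector bundle defined only over $S-D$, and regular there. After pulling back the family by a birational morphism $S'\to S$, with $S'$ smooth and projective, $V$ extends to a regular bundle. No metric is needed to construct the extension.*

*Proof.* Form $W$ as in (7), using only the cohomology vanishing and the fact that the $\tau_i$ have no common zero. The inclusion $V\subset W$ defines a rational section of a Grassmann bundle of $W$. Let $S'$ resolve its indeterminacy. Since the formation of $W$ commutes with base change, $V$ extends to a subbundle of $W$ over $S'$.

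A local section of this subbundle is a tuple $(u_1,\dots,u_r)$ satisfying $u_i\tau_l=u_l\tau_i$ over a dense open subset of the base. By flatness, these identities hold everywhere. Thus $u_i=u\tau_i$ for a unique section $u$ of $K_\pi\otimes F^*E$. The map sending the tuple to $u$ is injective on fibres, because its composition with (7) is. ∎

## 4 Absence of boundary terms

Let $Y$ be a smooth projective variety with an effective divisor $D$, and define $\Lambda$ as before. We call a smooth $(1,1)$-form $T$ on $Y-D$ *tame, of class $[\theta]$,* if
$$
T=\theta+dd^c\varphi\ge0,\qquad |\varphi|\le C\log\Lambda,
$$
where $\theta$ is a smooth closed real $(1,1)$-form on $Y$ and $\varphi$ is smooth on $Y-D$. The next lemma belongs to the theory of currents of full Monge–Ampère mass [20]. We give an elementary proof in Appendix A.

**Lemma 4.1.** *Let $T_1,\dots,T_p$ be tame forms of classes $[\theta_1],\dots,[\theta_p]$. Let $\alpha$ be a smooth closed form on $Y$ of type $(n-p,n-p)$, where $n=\dim Y$. Then*
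$$
\int_{Y-D}T_1\wedge\dots\wedge T_p\wedge\alpha=\int_Y\theta_1\wedge\dots\wedge\theta_p\wedge\alpha,
$$
*and the first integral converges absolutely.*

By multilinearity, the same holds for differences of tame forms. As in [14, 15], we pass from line bundles to vector bundles by means of Segre forms. Let $(V,h)$ have rank $e$, let $q:\mathbb P(V)\to S$ be its bundle of lines, and let $\ell\subset q^*V$ be the tautological line bundle. Then
$$
\sum_{i\ge0}q_*\big(c_1(\ell^*,h)^{e-1+i}\big)=c(V,h)^{-1} \tag{8}
$$
holds as an identity of forms [21, 22]. We write $s_i(V,h)$ for the $i$th summand.

**Theorem 4.2.** *Let $V$ be a regular bundle for a family. Let $\psi$ be a smooth closed $(2,2)$-form on $N$ and $\alpha$ a smooth closed $(l,l)$-form on $S$. If $j+b+l=\dim S$, then*
$$
\int_{S-D}\Phi(V,h)\wedge(\pi_*F^*\psi)^b\wedge\alpha=\int_S\Phi(V)\,(\pi_*F^*[\psi])^b\,[\alpha], \tag{9}
$$
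*and the first integral converges absolutely.*

*Proof.* By (8), it is enough to treat a product $\Phi=s_{i_1}\cdots s_{i_p}$.

Take $W$ as in Lemma 3.2. On $\mathbb P(V)$, the line bundle $\ell$ is a subbundle of $q^*W$. Away from $D$, with the induced metrics, we therefore have
$$
\xi:=c_1(\ell^*,h)=c_1\big(\det(q^*W/\ell)\big)-c_1\big(\det q^*W\big). \tag{10}
$$
Griffiths semipositivity passes to pull-backs, quotients and determinants, so both Chern forms on the right are semipositive. The bounds (5) also pass to quotients. Each of the two determinant metrics thus differs from a smooth metric by a factor $e^{-\varphi}$ with $|\varphi|\le C\log\Lambda$. Hence $\xi$ is a difference of tame forms, with class $c_1(\ell^*)$.

Form the fibre product over $S$ of $p$ copies of $\mathbb P(V)$ and $b$ copies of $\mathcal C$. It is flat over $S$, with smooth connected fibres over $S-D$, so it is an irreducible variety. Let $Y$ be a resolution which is an isomorphism over $S-D$, and pull $D$ and $\Lambda$ back to $Y$. Consider the form
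$$
\xi_1^{e-1+i_1}\wedge\dots\wedge\xi_p^{e-1+i_p}\wedge\psi_1\wedge\dots\wedge\psi_b\wedge\alpha, \tag{11}
$$
where subscripts indicate the factor from which $\xi$ or $F^*\psi$ is pulled back. The forms $\psi_i$ and $\alpha$ are smooth on all of $Y$. By Lemma 4.1, (11) is absolutely integrable, and its integral is the corresponding product of cohomology classes.

Integrating (11) along the fibres over $S-D$ gives the integrand on the left of (9), which is therefore absolutely integrable by Fubini's theorem. The same fibre integration in cohomology gives the right-hand side, because the Gysin maps of flat proper families commute with base change. ∎

## 5 Curvature integrals on moduli spaces of lumps

We return to a moduli space $\mathcal M$, with $N$ and $E$ as in (3). The graph of each $f\in\mathcal M$ is a stable map to $N$. The stack of stable maps is proper and has a projective coarse space [23], so it admits a finite surjective morphism from a projective scheme [24].

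Choose a subvariety of this scheme that dominates the closure of $\mathcal M$, and resolve it. We obtain a family for which, if $D$ is large enough,
$$
\pi^{-1}(S-D)=\Sigma\times(S-D),\qquad F(z,s)=(z,f_s(z)).
$$
Here $s\mapsto f_s$ is an étale map $\mu:S-D\to\mathcal M$, of some degree $\delta$. By Lemma 3.3, we may assume that $\mu^*T\mathcal M$ extends to a regular bundle $\bar T$ on $S$. We call any such family, together with $\bar T$, a *model* of $\mathcal M$. This notion does not involve the metrics. We put
$$
\lambda=\pi_*F^*\big([\omega_\Sigma][\omega_X]\big)\in H^2(S;\mathbb R).
$$

**Theorem 5.1.** *For any moduli space of lumps, any model of it and any $\Phi$ of degree $j\le m$,*
$$
\int_{\mathcal M}\Phi(T\mathcal M,\gamma)\wedge\omega^{m-j}=\frac1\delta\int_S\Phi(\bar T)\,\lambda^{m-j}, \tag{12}
$$
*and the first integral converges absolutely. Its value is $A^{m-j}$ times a homogeneous polynomial of degree $m-j$ in $[\omega_X]$ with rational coefficients. In particular, the volume and the total scalar curvature are finite and depend on the metrics only through $A$ and $[\omega_X]$, and the Chern numbers of $\gamma$ are rational and independent of the metrics.*

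*Proof.* By Section 2, the metric $h$ on $\bar T|_{S-D}$ is the pull-back of $\gamma$, and $\mu^*\omega=\pi_*F^*(\omega_\Sigma\wedge\omega_X)$. The map $\mu$ is a $\delta$-fold covering outside sets of measure zero. Theorem 4.2, with $\psi=\omega_\Sigma\wedge\omega_X$ and $\alpha=1$, now gives (12). The remaining statements follow from (4) and the fact that $[\omega_\Sigma]$ is $A$ times the class of a point. ∎

## 6 Lumps in $\mathbb{CP}^k$

Let $X=\mathbb{CP}^k$ have constant holomorphic sectional curvature $c$. Then $[\omega_X]=(4\pi/c)H$, where $H$ is the hyperplane class. Let $\mathcal M$ be the space of all holomorphic maps of degree $d\ge\max(2g,1)$. It is smooth and irreducible, of dimension
$$
m=(k+1)(d+1-g)+g-1.
$$

**Theorem 6.1.** *Put $a=4\pi A/c$. For every conformal metric on $\Sigma$ and every $k\ge1$, the scalar curvature of $(\mathcal M,\gamma)$ is absolutely integrable, and*
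$$
\mathrm{Vol}(\mathcal M)=(k+1)^g\,\frac{a^m}{m!},\qquad
\int_{\mathcal M}\mathrm{Scal}\;d\mathrm{vol}=4\pi\,(k+1)^g\,(m+1-2g)\,\frac{a^{m-1}}{(m-1)!}. \tag{13}
$$

These are the values conjectured in [5], up to the factor of two between the riemannian and Kähler conventions for scalar curvature. The first formula is the one treated in [7].

We shall compare a model of $\mathcal M$ with the compactification by semilocal vortices used in [5]. Let $J=\mathrm{Pic}^d\Sigma$, and let $\mathcal P$ be the Poincaré bundle on $\Sigma\times J$ that is trivial on $\{z_0\}\times J$. Its direct image $U$ on $J$ has rank $d+1-g$. It satisfies $c(U)=e^{-\Theta}$, where $\Theta$ is the theta class and $\int_J\Theta^g=g!$ [25, Ch. VII–VIII]. Set
$$
Q=\mathbb P(U^{\oplus(k+1)}),\qquad\eta=c_1(\mathcal O_Q(1)).
$$
A point of $Q$ is a line bundle with a nonzero tuple of sections $(s_0,\dots,s_k)$, up to scale, and $\mathcal M$ is the open set where these have no common zero.

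Line bundles of degree $d\ge2g$ have no base points. The complement $Z=Q-\mathcal M$ is therefore the image of a projective bundle over $\Sigma\times J$ of total dimension $m-k$. Hence $Z$ is irreducible, and it can be a divisor only if $k=1$. For that case we need the following estimate, which is proved in Appendix B by the rescaling method of [16, §6].

**Lemma 6.2.** *Let $k=1$, and let $\gamma_0$ be a smooth hermitian metric on $Q$. Some point of $Z$ has a neighbourhood $O$, with a holomorphic function $t$ whose zero set is $Z\cap O$, such that*
$$
C^{-1}\gamma_0\le\gamma\le C\log(1/|t|)\,\gamma_0\quad\text{on }O-Z.
$$

*Proof of Theorem 6.1.* After blowing up a model, we may assume that $\mu$ extends to a morphism $S\to Q$.

We first show that $\lambda=a\,\mu^*\eta$. The bundle $\mathcal P\otimes\mathcal O_Q(1)$ pulls back to a line bundle $\mathcal L$ on $\Sigma\times S$, with tautological sections $s_0,\dots,s_k$. Their common zero set is finite over $D$, so it has dimension at most $m-1$.

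Let $\varrho:\mathcal C\to\Sigma\times S$ be the natural birational morphism and $f:\mathcal C\to\mathbb{CP}^k$ the second component of $F$. The sections $\varrho^*s_i$ are the homogeneous coordinates of $f$ multiplied by a common factor. Thus
$$
\varrho^*\mathcal L=f^*\mathcal O(1)\otimes\mathcal O(\Delta),
$$
where $\Delta$ is an effective divisor lying over the common zero set. As $\dim\Delta=m$, we have $\varrho_*[\Delta]=0$, and so $\varrho_*f^*H=c_1(\mathcal L)$. Using $[\omega_\Sigma]=A[z_0]$ and the projection formula, we find
$$
\lambda=a\,c_1\big(\mathcal L|_{\{z_0\}\times S}\big)=a\,\mu^*\eta.
$$

Next, $\bar T$ and $\mu^*TQ$ are identified over $S-D$. Hence
$$
c_1(\bar T)=\mu^*c_1(Q)+\sum_i n_i[D_i],
$$
where $D_i$ runs over the components of $D$, and $n_i$ is the order along $D_i$ of the transition function between the two determinant bundles. We claim that
$$
n_i\int_{D_i}\mu^*\eta^{m-1}=0\quad\text{for every }i.
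$$
This is clear if $\dim\mu(D_i)\le m-2$. Otherwise, either $\mu(D_i)$ meets $\mathcal M$, or $k=1$ and $\mu(D_i)=Z$. In both cases there is an open set meeting $D_i$ on which $\mu^*\gamma$ satisfies bounds like (5) relative to a smooth metric on $\mu^*TQ$. In the first case this holds because $\gamma$ is smooth on $\mathcal M$, and in the second by Lemma 6.2. By Lemma 3.2, the same bounds hold relative to a smooth metric on $\bar T$. The transition function is then bounded above and below by powers of $\Lambda$, which forces $n_i=0$.

Theorem 5.1 therefore gives
$$
\int_{\mathcal M}\omega^m=a^m\int_Q\eta^m,\qquad
\int_{\mathcal M}c_1(T\mathcal M,\gamma)\wedge\omega^{m-1}=a^{m-1}\int_Qc_1(Q)\,\eta^{m-1}.
$$
The bundle $U^{\oplus(k+1)}$ has rank $m+1-g$ and total Chern class $e^{-(k+1)\Theta}$. By (8) and the relative Euler sequence,
$$
\int_Q\eta^m=(k+1)^g,\qquad\int_Q\Theta\,\eta^{m-1}=g(k+1)^{g-1},\qquad c_1(Q)=(m+1-g)\,\eta-(k+1)\,\Theta.
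$$
So $\int_Qc_1(Q)\eta^{m-1}=(m+1-2g)(k+1)^g$, and (13) follows from (4). ∎

## 7 Lumps of genus zero

For rational curves, the regular extension is often the direct image (6). In this section we apply Theorem 4.2 to stacks of stable maps. This is always done by passing to a smooth projective variety which is generically finite over the stack, and dividing by the degree.

### 7.1 Homogeneous targets

Let $\Sigma=\mathbb{CP}^1$, let $X$ be a rational homogeneous variety, and let $\mathcal M$ be the space of maps in a class $\beta$. If nonempty, it is a dense open subset of the smooth irreducible stack $\bar{\mathcal G}=\overline{\mathcal M}_{0,0}(\mathbb{CP}^1\times X,(1,\beta))$ [23, 26].

**Corollary 7.1.** *The curvature integrals of $\mathcal M$ are Gromov–Witten invariants of $\mathbb{CP}^1\times X$ twisted by $E^*=K_{\mathbb{CP}^1}\boxtimes T^*X$:*
$$
\int_{\mathcal M}\Phi(T\mathcal M,\gamma)\wedge\omega^{m-j}=\int_{\bar{\mathcal G}}\Phi\big((R^1\pi_*F^*E^*)^*\big)\,\lambda^{m-j}.
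$$

*Proof.* Since $TX$ is globally generated, $F^*E^*$ splits into line bundles of nonpositive degree on each component of a stable map. The degrees are negative on the component that covers $\Sigma$. A section thus vanishes on that component, and then on all the others by connectedness. So (6) is a regular extension of $T\mathcal M$, and Theorem 5.1 applies. ∎

**Corollary 7.2.** *For any conformal metrics on the two spheres, the Gauß–Bonnet integral of the $L^2$ metric on the space $\mathrm{Rat}_d$ of rational maps of degree $d$ equals $2d+2$.*

*Proof.* Here $E^*$ is the canonical bundle of $\mathbb{CP}^1\times\mathbb{CP}^1$, and $m=2d+1$ is odd. The integral is therefore $-\int_{\bar{\mathcal G}}c_m(R^1\pi_*F^*E^*)$. The last integral is the genus-zero invariant of local $\mathbb{CP}^1\times\mathbb{CP}^1$ in the class $(1,d)$, which is known to be $-(2d+2)$. See [27, 28], and [29] for the mirror theorem on which the computation rests. ∎

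### 7.2 Multiple covers

We shall use the formula of [10, 11]:
$$
\int_{\overline{\mathcal M}_{0,0}(\mathbb{CP}^1,d)}c_{2d-2}\big(R^1\pi_*F^*\mathcal O(-1)^{\oplus2}\big)=\frac1{d^3}. \tag{14}
$$
Let $B\cong\mathbb{CP}^1$ be a curve with normal bundle $\mathcal N\cong\mathcal O(-1)^{\oplus2}$ in a Kähler threefold $X$. Over the space $\mathrm{Rat}_d$ of degree $d\ge1$ maps $f:\mathbb{CP}^1\to B$, the spaces $H^1(f^*TX)$ form the obstruction bundle $\mathrm{Ob}$. We give it the $L^2$ metric $h$ of harmonic forms.

**Corollary 7.3.** *For closed $(1,1)$-forms $\alpha_1,\alpha_2,\alpha_3$ on $X$,*
$$
\int_{\mathrm{Rat}_d}c_{2d-2}(\mathrm{Ob},h)\wedge\mathrm{ev}_0^*\alpha_1\wedge\mathrm{ev}_1^*\alpha_2\wedge\mathrm{ev}_\infty^*\alpha_3=\prod_{i=1}^3\int_B\alpha_i,
$$
*with absolute convergence.*

*Proof.* Serre duality identifies $\mathrm{Ob}^*_f$ isometrically with
$$
H^0(K\otimes f^*T^*X)=H^0(K\otimes f^*\mathcal N^*),
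$$
normed by (2). Regard $\mathrm{Rat}_d$ as a dense open subset of $\overline{\mathcal M}_{0,3}(B,d)$, and take $N=B$ and $E=\mathcal N^*$. Since $H^0(C_s,F^*\mathcal N)=0$ for every stable map, (6) is a regular extension of $\mathrm{Ob}^*$. Apply Theorem 4.2, with $\alpha$ the product of the three evaluation forms. The divisor axiom gives a factor $d\int_B\alpha_i$ for each marked point, and (14) cancels the resulting $d^3$. ∎

### 7.3 The cylinder

Finally, consider $\mathbb{CP}^1$ lumps of degree $d\ge1$ on the flat cylinder $\mathbb C/2\pi i\mathbb Z$, with fixed endpoints $p\ne q$. They form a Kähler manifold $\mathcal M_d^{(p,q)}$ of dimension $2d-1$ [16], on which translations act by holomorphic isometries. The quotient by translations is the orbifold of centred lumps.

**Corollary 7.4.** *The Gauß–Bonnet integral of the space of centred lumps of degree $d$ converges absolutely and equals $1/d$.*

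*Proof.* A lump is a rational map $f$ of $w=e^z$, and a tangent vector $\dot f$ vanishes at $w=0,\infty$. The map $\dot f\mapsto\dot f\,dz$ is thus an isometry onto $H^0(\mathbb{CP}^1,K\otimes f^*T\mathbb{CP}^1)$ with the norm (2).

The centred space is the locus with irreducible domain in the fibre over $(p,q)$ of the evaluation map of $\overline{\mathcal M}_{0,2}(\mathbb{CP}^1,d)$. For generic $(p,q)$, this fibre is smooth of dimension $2d-2$ and the locus is dense in it. By $\mathrm{PGL}_2$-equivariance, the same is true whenever $p\ne q$. With $N=\mathbb{CP}^1$ and $E=T\mathbb{CP}^1$, the bundle $V$ given by (6) is regular.

The holomorphic vector field generating translations has Killing real and imaginary parts, so it is parallel. Hence $\mathcal M_d^{(p,q)}$ is locally the product of a flat factor and the centred space, and $c_{2d-2}(V,h)$ is the Euler form of the latter. The Euler sequence of $\mathbb{CP}^1$ gives
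$$
0\to\big(R^1\pi_*F^*\mathcal O(-1)^{\oplus2}\big)^*\to V\to\mathcal O\to0.
$$
By Theorem 4.2, the divisor axiom and (14), the integral is $d^2\cdot d^{-3}$. ∎

## 8 Discussion

We have shown that the collapse of lumps does not destroy the Chern–Weil theory of the $L^2$ metric, provided that the tangent bundle is extended over stable maps as a space of twisted differentials. In such frames the metric diverges at most like the length of the necks. No estimate on its derivatives was needed, because (10) reduces everything to semipositive forms.

The choice of extension matters. For example, the maps $w\mapsto bw^d$ with $b\in\mathbb C^\times$ close up to a projective line in $Q$, but their total Gauß curvature is $4\pi/d$ rather than $4\pi$ [30]. Baptista's formula holds because the boundary of the whole moduli space in $Q$ either has codimension at least two or is generically as mild as in Lemma 6.2.

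Our results have two limitations. The target must be projective, although its Kähler class need not be rational. Also, a model only covers the closure of $\mathcal M$ among stable maps. In higher genus, or for general targets, the numbers (12) can therefore differ from invariants defined by a virtual fundamental class. It would be interesting to know whether the difference also has an expression in terms of $L^2$ geometry.

## Appendix A: Proof of Lemma 4.1

We argue by induction on $p$, the case $p=0$ being trivial. Fix a Kähler form $\kappa$ on $Y$, and put
$$
R=T_1\wedge\dots\wedge T_{p-1},\qquad\Omega=R\wedge\kappa^{n-p},\qquad\Gamma=\tfrac i{2\pi}\partial\Lambda\wedge\bar\partial\Lambda\ge0.
$$
The induction hypothesis gives $\int_{Y-D}\kappa\wedge\Omega<\infty$. The form $dd^c\Lambda$ extends smoothly to $Y$, so $-C\kappa\le dd^c\Lambda\le C\kappa$.

At each point, a product of semipositive $(1,1)$-forms is a sum of decomposable positive forms. Consequently, for any semipositive $(1,1)$-form $T$,
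$$
|T\wedge R\wedge\alpha|\le C\,T\wedge\Omega, \tag{15}
$$
where $C$ depends only on $\alpha$ and $\kappa$.

Let $\Xi$ be a smooth convex function that vanishes on $[3,\infty)$ and has $\Xi''\ge1$ on $[1,2]$. For $r\ge1$, the function $r\,\Xi(\Lambda/r)$ has compact support in $Y-D$. By Stokes' theorem,
$$
0=\int\Big(\Xi'(\Lambda/r)\,dd^c\Lambda+\frac1r\,\Xi''(\Lambda/r)\,\Gamma\Big)\wedge\Omega.
$$
Since $\Xi'$ is bounded on $[0,\infty)$, it follows that
$$
\int_{\{r\le\Lambda\le2r\}}\Gamma\wedge\Omega\le Cr. \tag{16}
$$

Now let $\chi_r=\chi(\Lambda/r)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
$$
dd^c\chi_r=r^{-1}\chi'(\Lambda/r)\,dd^c\Lambda+r^{-2}\chi''(\Lambda/r)\,\Gamma
$$
is supported in $\{r\le\Lambda\le2r\}$. Write $T_p=\theta_p+dd^c\varphi$. The form $R\wedge\alpha$ is closed and of pure type, so we may integrate by parts twice. Using (15), (16) and $|\varphi|\le C\log\Lambda$, we obtain
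$$
\Big|\int\chi_r\,(T_p-\theta_p)\wedge R\wedge\alpha\Big|=\Big|\int\varphi\,dd^c\chi_r\wedge R\wedge\alpha\Big|\le\frac{C\log 2r}{r}\longrightarrow0. \tag{17}
$$

First take $\alpha=\kappa^{n-p}$. Then (17) and monotone convergence show that $T_p\wedge\Omega$ is integrable. By (15), $T_p\wedge R\wedge\alpha$ is absolutely integrable for every $\alpha$. Letting $r\to\infty$ in (17) gives
$$
\int_{Y-D}T_p\wedge R\wedge\alpha=\int_{Y-D}R\wedge(\theta_p\wedge\alpha),
$$
and the induction hypothesis completes the proof. ∎

## Appendix B: Proof of Lemma 6.2

We work near a point $[s_0:0]\in Z$ for which $s_0$ has $d$ distinct zeros. Choose disjoint coordinate discs $\Delta_1,\dots,\Delta_d$ of radius one centred at these zeros.

A nearby point $[s_0:s_1]$ of $Q$ is described by the zeros $\zeta_i\in\Delta_i$ of $s_0$ and the meromorphic function $f=s_1/s_0\in H^0(\mathcal O(\sum\zeta_i))$. Write $f=\sum_l b_l\,f_l(z;\zeta)$ in a basis depending holomorphically on $\zeta$. Then $(\zeta,b)$ are local coordinates on $Q$, which we take to be small. Up to a constant factor,
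$$
\gamma(\dot f,\dot f)=\int_\Sigma\frac{|\dot f|^2}{(1+|f|^2)^2}\,\omega_\Sigma.
$$

On $\Delta_i$ we have
$$
f=\frac{t_i}{z-\zeta_i}+R_i(z),\qquad
\dot f=\frac{\dot t_i}{z-\zeta_i}+\frac{t_i\,\dot\zeta_i}{(z-\zeta_i)^2}+\dot R_i(z),
$$
where $t_i$ and $R_i$ are holomorphic in all their arguments and linear in $b$. The sections $s_0,s_1$ have a common zero exactly when some $t_i$ vanishes, so $t=t_1\cdots t_d$ cuts out $Z$.

We may assume that $|t_i|\le\frac14$, $|\zeta_i|\le\frac14$ and $|R_i|\le1$. With $r=|z-\zeta_i|$, the function $1+|f|^2$ is then uniformly comparable on $\Delta_i$ to $1+|t_i|^2/r^2$. Let $|\dot\zeta|^2+|\dot b|^2=1$, so that $\dot t_i$ and $\dot R_i$ are bounded.

For the upper bound, note that $r^4|\dot f|^2\le C(r^2+|t_i|^2)$ on $\Delta_i$. This disc therefore contributes at most
$$
C\int_0^2\frac{r\,dr}{r^2+|t_i|^2}\le C\log\frac1{|t_i|}.
$$
The complement of the discs contributes a bounded amount. Summing over $i$ gives $\gamma(\dot f,\dot f)\le C\log(1/|t|)$.

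For the lower bound, substitute $z=\zeta_i+t_iu$ on the annulus $1\le|u|\le2$, where $1+|f|^2$ is bounded. This annulus contributes at least
$$
C^{-1}\int_{1\le|u|\le2}\Big|\frac{\dot\zeta_i}{u^2}+\frac{\dot t_i}{u}+t_i\dot R_i\Big|^2d^2u,
$$
which is bounded below by a positive multiple of $|\dot\zeta_i|^2$, since distinct Laurent modes are orthogonal.

Outside the discs, $f$ is bounded and $\dot f=\sum\dot b_lf_l+O(|b||\dot\zeta|)$. The $f_l$ are linearly independent there, so this region contributes at least $C^{-1}|\dot b|^2-C|b|^2|\dot\zeta|^2$. For $b$ small enough, the sum of all these contributions is bounded below by a positive constant. ∎
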